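# Maximal regularity for space-time nonlocal equations with arbitrary Lévy operators and memory kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $L_q(L_p)$ estimates and unique solvability for $\partial_t^\alpha u-L_tu+\lambda u=f$, where $L_t$ is any time-measurable family of Lévy generators with uniformly sectorial, mutually comparable symbols. No density, order or scaling is assumed, and $\partial_t^\alpha$ may be replaced by a memory operator with any nonincreasing kernel. The constant in the main estimate depends only on $p$ and $q$. Convex memory kernels allow all one-sided Muckenhoupt weights in time. For operators of order $\sigma$, we also characterize the Lévy measures that allow all Muckenhoupt weights in space. This settles the case $d=\sigma=1$ left open by Dong and Ryu.

## 1. Introduction

### 1.1. Known results

Dong and Liu [DL] studied
$$\partial_t^\alpha u-L_tu+\lambda u=f\quad\text{in }(0,T)\times\mathbb R^d,\qquad u(0,\cdot)=0 .$$
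Here $0<\alpha\le1$, and $L_t$ is a jump operator of order $\sigma\in(0,2)$ with a measurable kernel $K(t,y)\simeq|y|^{-d-\sigma}$. Their main theorem gives unique solvability and
$$\|\partial_t^\alpha u\|_{L_p}+\|(-\Delta)^{\sigma/2}u\|_{L_p}+\lambda\|u\|_{L_p}\le N\|f\|_{L_p},$$
with $N$ depending on $d,\alpha,\sigma,p$ and both ellipticity constants.

To my knowledge, the strongest extensions are the following two. Like [DL], they assume a cancellation condition when $\sigma=1$.

* Dong and Ryu [DR2] obtain mixed-norm estimates for $\alpha<1$, in both orders of integration, with Muckenhoupt weights in time and space. The kernel is nondegenerate and satisfies $0\le K\le C|y|^{-d-\sigma}$.
* Dong and Ryu [DR1] allow singular Lévy measures satisfying
$$\nu_t(B_r^c)\le Cr^{-\sigma},\qquad \int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\,\nu_t(dy)\ge C^{-1}|\xi|^\sigma. \tag{1}$$
They treat $\alpha=1$ in unweighted $L_p$, and weighted mixed norms when $d=1<\sigma$. They show that spatial weights can fail when $d>\sigma$, and leave $d=\sigma=1$ open.

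Operators of other orders have been treated under scaling assumptions; see [MP, KPR, CKP]. Kernels depending on $x$ are studied in [CKP, DJK, R] and are not considered here.

### 1.2. Setting

A *Lévy exponent* is a function
$$\psi(\xi)=c-ib\cdot\xi+\xi\cdot Q\xi+\int_{\mathbb R^d\setminus\{0\}}\big(1-e^{i\xi\cdot y}+i\xi\cdot y1_{|y|\le1}\big)\nu(dy),$$
where $c\ge0$, $b\in\mathbb R^d$, $Q$ is a nonnegative symmetric matrix, and $\nu\ge0$ integrates $\min(1,|y|^2)$.

With $D=-i\nabla$, the operator $-\psi(D)$ generates a $C_0$-semigroup of convolutions with sub-probability measures on $L_p(\mathbb R^d)$. Let $H_p^\psi$ be its domain, with the graph norm. Schwartz functions are dense in $H_p^\psi$. For $\psi=|\xi|^\sigma$ it is the Bessel potential space $H_p^\sigma$.

Throughout, $L_t=-\psi_t(D)$, where $(\psi_t)_{t\in\mathbb R}$ are Lévy exponents and $t\mapsto\psi_t(\xi)$ is Borel for each $\xi$. Our ellipticity assumption is that, for some real-valued Lévy exponent $\Psi$ and some $\Lambda\ge1$,
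$$\Psi(\xi)\le\operatorname{Re}\psi_t(\xi),\qquad|\psi_t(\xi)|\le\Lambda\Psi(\xi)\qquad\text{for all }t,\xi. \tag{E}$$

Let $k_0\ge0$. Let $k:(0,\infty)\to[0,\infty)$ be nonincreasing, right-continuous and integrable on $(0,1)$, with $k(\infty)=0$. We write
$$\mathbb Du=g\quad\text{if}\quad k_0u(t)+\int_0^tk(t-s)u(s)\,ds=\int_0^tg(s)\,ds\ \text{ for a.e. }t\in(0,T).$$
This includes the zero initial condition. The choice $k_0=0$, $k=t^{-\alpha}/\Gamma(1-\alpha)$ gives $\partial_t^\alpha$ for $\alpha<1$, and $k_0=1$, $k=0$ gives $\partial_t$. If $u$ is $C^1$ and vanishes for $t\le0$, then, with $m=-dk$,
$$\mathbb Du(t)=k_0u'(t)+\int_0^\infty\big(u(t)-u(t-h)\big)\,m(dh). \tag{2}$$
Let $(S_s)_{s\ge0}$ be the subordinator with drift $k_0$ and Lévy measure $m$. By (2), $-\mathbb D$ is the generator of the process $t-S_s$.

A positive, locally integrable $w$ on $\mathbb R$ belongs to Sawyer's class $A_q^-$ if
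$$[w]_{A_q^-}=\sup_{t\in\mathbb R,\,h>0}\Big(\frac1h\int_t^{t+h}w\Big)\Big(\frac1h\int_{t-h}^tw^{1-q'}\Big)^{q-1}<\infty .$$
This class contains the Muckenhoupt class $A_q(\mathbb R)$ and all nonincreasing weights.

### 1.3. Results

We always take $1<p,q<\infty$, $0<T<\infty$ and $\lambda\ge0$. Put $X=L_q((0,T),w\,dt;L_p(\mathbb R^d))$. Let $\mathcal H$ be the Banach space of all $u\in L_q((0,T),w\,dt;H_p^\Psi)$ with $\mathbb Du\in X$. We study
$$\mathbb Du+\psi_t(D)u+\lambda u=f. \tag{3}$$

**Theorem 1.** *Assume (E). Suppose either that $w\equiv1$, or that $k$ is convex and $[w]_{A_q^-}\le K_0$. Then the left side of (3) is a bounded operator $\mathcal H\to X$, and every solution $u\in\mathcal H$ satisfies*
$$\|\Psi(D)u\|_X+\lambda\|u\|_X\le N\|f\|_X,\qquad\|\mathbb Du\|_X+\|\psi_t(D)u\|_X\le N\Lambda\|f\|_X. \tag{4}$$
*The constant $N$ depends only on $p,q$ and, in the weighted case, $K_0$. If $\lambda>0$, or if $\mathbb D=\partial_t^\alpha$ with $0<\alpha\le1$, then (3) has a unique solution in $\mathcal H$ for every $f\in X$.*

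The operators of [DL, DR1, DR2] satisfy (E) with $\Psi$ a multiple of $|\xi|^\sigma$. The lower bound follows from (1) and $1-\cos s\ge s^2/3$ for $|s|\le1$. The upper bound follows by splitting the integral at $|y|=1/|\xi|$. So Theorem 1 extends the main theorem of [DL], and it removes the restrictions $\alpha=1$, $p=q$, $w\equiv1$ from the main theorem of [DR1]. Its constant $N$ is independent of $d,\alpha,\sigma$ and $\Lambda$.

Further examples of (E) are:

* $\psi_t=\sum_i|\xi\cdot e_i(t)|^\sigma$, for any measurable orthonormal frame $(e_i(t))$;
* $\psi_t=|\xi|+ib(t)\cdot\xi$, for any bounded measurable $b$;
* $\psi_t=\int(1-\cos\xi\cdot y)\,a(t,y)\,\nu(dy)$, for any measurable $a$ with $1\le a\le\Lambda$ and *any* Lévy measure $\nu$.

Condition (E) cannot be weakened in general. Take $\mathbb D=\partial_t$, $p=q=2$, $w\equiv1$, $\lambda=0$ and $\psi_t=\psi$. By Plancherel's theorem, the first estimate in (4) for all $T$ forces $\Psi\le N\operatorname{Re}\psi$. The bound $\|\psi(D)v\|_2\le\Lambda\|\Psi(D)v\|_2$ forces $|\psi|\le\Lambda\Psi$.

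The boundedness of $L_t$ comes from the following fact: a bounded quotient of Lévy exponents is always an $L_p$ multiplier.

**Theorem 2.** *If two Lévy exponents satisfy $|\psi_1|\le\Lambda|\psi_2|$, then $H_p^{\psi_2}\subset H_p^{\psi_1}$ and*
$$\|\psi_1(D)v\|_p\le N(p)\,\Lambda\,\|\psi_2(D)v\|_p,\qquad v\in H_p^{\psi_2}.$$

Martingale methods [BB, BBB] give such bounds, with an explicit constant, for symmetric exponents whose Lévy *measures* are ordered. Theorem 2 needs only the inequality between the symbols, which is necessary.

For spatial weights, let $0<\sigma\le2$ and $0<\delta\le1$, and assume
$$\delta|\xi|^\sigma\le\operatorname{Re}\psi_t(\xi),\qquad|\psi_t(\xi)|\le\delta^{-1}|\xi|^\sigma. \tag{5}$$
Consider the following condition on the Lévy measures: for every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that
$$\nu_t(B_r(y))\le C_\varepsilon\,r^{-\sigma}(r/|y|)^{d-\varepsilon}\qquad\text{for all }t\text{ and }|y|\ge2r>0. \tag{F}$$

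**Theorem 3.** *Assume (5).*

*(a) Condition (F) holds if and only if, for every $p\in(1,\infty)$ and $v\in A_p(\mathbb R^d)$, there is $C$ such that*
$$\sup_t\|\psi_t(D)\theta\|_{L_p(v)}\le C\|(-\Delta)^{\sigma/2}\theta\|_{L_p(v)},\qquad\theta\in C_c^\infty(\mathbb R^d). \tag{6}$$

*(b) Assume (F), and let $k$ be completely monotone (for example, $\mathbb D=\partial_t^\alpha$ with $0<\alpha\le1$). Let $w\in A_q(\mathbb R)$ and $v\in A_p(\mathbb R^d)$. Let $Z$ be either of the spaces*
$$L_q((0,T),w;L_p(\mathbb R^d,v)),\qquad L_p(\mathbb R^d,v;L_q((0,T),w)),$$
*and put $\mathcal H_Z=\{u\in Z:(-\Delta)^{\sigma/2}u,\ \mathbb Du\in Z\}$. Then $\psi_t(D)$ extends to a bounded operator $\mathcal H_Z\to Z$, and solutions $u\in\mathcal H_Z$ of (3) satisfy*
$$\|\mathbb Du\|_Z+\|(-\Delta)^{\sigma/2}u\|_Z+\lambda\|u\|_Z\le C\|f\|_Z,$$
*with $C$ independent of $k_0,k,\lambda,T$. Unique solvability holds if $\lambda>0$ or $\mathbb D=\partial_t^\alpha$.*

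Condition (F) holds for the kernels of [DR2]. As shown in Section 5, (5) implies $\nu_t(B_R^c)\le CR^{-\sigma}$, so (F) is automatic when $\sigma\ge d$. **In particular, the weighted estimates hold in the case $d=\sigma=1$ left open in [DR1].** For the singular symbol $\sum_i|\xi_i|^\sigma$ with $\sigma<2$, (F) holds exactly when $\sigma\ge d-1$.

**Method.** The operators $A=\lambda+\Psi(D)$ and $B=\lambda+\mathbb D+\psi_t(D)$ commute, and both have bounded imaginary powers. Hence $A^zB^{-z}$ is bounded on every $L_q(L_p)$ when $\operatorname{Re}z=0$. It is bounded on $L_2$ when $\operatorname{Re}z$ is an arbitrarily large integer. Interpolation then reaches $z=1$ for all $p,q$.

Interpolating imaginary powers goes back to Stein [St] and Cowling [Co]. Lemma 4 is a form of Coifman–Weiss transference [CW]; compare the dilations of averages of isometries in [FG]. As in [DR2], time weights are treated in a separate step. Section 5 uses interpolation with change of measure in the manner of [DuR].

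## 2. From $L_2$ to $L_q(L_p)$

Let $Y_{q,p}=L_q(\mathbb R;L_p(\mathbb R^d))$. An *averaging operator* is an expectation $P=\mathbb EU$, where
$$Uf(t,x)=e(t)\,f(t-h,\,x+y(t)).$$
Here $h$ is a real random variable, and $e(t)\in\{\pm1\}$ and $y(t)\in\mathbb R^d$ are jointly measurable random functions. Every realization of $U$ is an isometry of every $Y_{q,p}$. Convex combinations of averaging operators are averaging operators.

Call $B$ *elementary* if $B=\kappa(I-\vartheta P)$, where $\kappa>0$, $0\le\vartheta<1$ and $P$ is an averaging operator. Its powers
$$B^z=\kappa^z\sum_{n\ge0}\binom zn(-\vartheta P)^n$$
are entire in $z$ in the operator norm of each $Y_{q,p}$, and $B^{z+z'}=B^zB^{z'}$.

**Lemma 4.** *If $B$ is elementary and $\tau\in\mathbb R$, then $\|B^{i\tau}\|_{Y_{q,p}\to Y_{q,p}}\le N(p,q)(1+|\tau|)e^{\pi|\tau|/2}$.*

*Proof.* Write $Y=Y_{q,p}$. For $a\in\ell_1(\mathbb N_0)$, let $\|a\|_*$ be the norm of the map $(F_j)\mapsto(\sum_na_nF_{j+n})$ on $\ell_q(\mathbb Z;Y)$. We claim that
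$$\Big\|\sum_na_nP^n\Big\|_{Y\to Y}\le\|a\|_*. \tag{7}$$
By approximation in $\ell_1$, we may assume $a_n=0$ for $n>n_0$. Let $U_1,U_2,\dots$ be independent copies of $U$, and put $V_0=I$, $V_j=U_1\cdots U_j$. Then
$$\mathbb E[V_{j+n}f\mid U_1,\dots,U_j]=V_jP^nf.$$
Since $V_j$ is an isometry, Jensen's inequality gives
$$\Big\|\sum_na_nP^nf\Big\|^q\le\mathbb E\Big\|\sum_na_nV_{j+n}f\Big\|^q.$$
Sum over $0\le j<J$, and apply the definition of $\|a\|_*$ to $F_j=1_{0\le j<J+n_0}V_jf$. This yields
$$J\,\Big\|\sum_na_nP^nf\Big\|^q\le(J+n_0)\|a\|_*^q\|f\|^q.$$
Letting $J\to\infty$ proves (7).

The space $Y$ is UMD, with constant depending only on $p,q$. The Marcinkiewicz theorem for UMD-valued sequences [BG, Bl] states that
$$\|a\|_*\le N(p,q)\sup_{0<|s|<\pi}\big(|\hat a(s)|+|s\,\hat a'(s)|\big),\qquad\hat a(s)=\sum_na_ne^{ins}.$$
Take $\hat a(s)=(1-\vartheta e^{is})^{i\tau}$. Then $|\hat a|\le e^{\pi|\tau|/2}$. Since $|1-\vartheta e^{is}|\ge2\sqrt\vartheta\,|\sin(s/2)|$, we also have $|s\,\hat a'(s)|\le\frac\pi2|\tau|e^{\pi|\tau|/2}$. ∎

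**Proposition 5.** *Let $A,B$ be commuting elementary operators with $\|Au\|_{Y_{2,2}}\le C_0\|Bu\|_{Y_{2,2}}$ for all $u\in Y_{2,2}$. Then $\|AB^{-1}\|_{Y_{q,p}\to Y_{q,p}}\le N(p,q)C_0$.*

*Proof.* Dividing $A$ by $C_0$, we may assume $C_0=1$. Choose an integer $n=n(p,q)\ge2$ so large that the equations
$$\frac1p=\frac{1-1/n}{p_0}+\frac1{2n},\qquad\frac1q=\frac{1-1/n}{q_0}+\frac1{2n}$$
define $p_0,q_0\in(1,\infty)$. Put $\Phi(z)=e^{z^2}A^zB^{-z}$.

By Lemma 4 and the group law, $\Phi$ is bounded on the strip $0\le\operatorname{Re}z\le n$ in each operator norm involved. Lemma 4 also bounds $\Phi(i\tau)$ on $Y_{q_0,p_0}$ by $N(p,q)$. By commutativity,
$$A^{n+i\tau}B^{-n-i\tau}=(AB^{-1})^nA^{i\tau}B^{-i\tau}.$$
Since $AB^{-1}$ is a contraction on $Y_{2,2}$, the operator $\Phi(n+i\tau)$ is bounded on $Y_{2,2}$ by $N(p,q)$. Stein's interpolation theorem for mixed-norm spaces [BP] now bounds $\Phi(1)=eAB^{-1}$ on $Y_{q,p}$. ∎

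We apply this to the Yosida approximations $\psi^{(n)}=n\psi/(n+\psi)$. Recall that for $v\in H_p^\psi$,
$$\|\psi^{(n)}(D)v\|_p\le\|\psi(D)v\|_p,\qquad\psi^{(n)}(D)v\to\psi(D)v\ \text{ in }L_p. \tag{8}$$

We have $n/(n+\psi_t(\xi))=\int e^{i\xi\cdot y}\rho_t(dy)$ for a sub-probability kernel $\rho_t$. Complete it to the probability kernel
$$\delta_1\otimes\rho_t+\tfrac12\big(1-\rho_t(\mathbb R^d)\big)(\delta_1+\delta_{-1})\otimes\delta_0\quad\text{on }\{\pm1\}\times\mathbb R^d.$$
By the standard randomization of kernels, this is the law of a jointly measurable random function $(e(t),y(t))$. Therefore
$$\psi_t^{(n)}(D)=n(I-P)\quad\text{for an averaging operator }P. \tag{9}$$

**Proof of Theorem 2.** Dividing $\psi_1$ by $\Lambda$, we may assume $\Lambda=1$. If $\operatorname{Re}\zeta\ge0$ and $s>0$, then $(s^2+|\zeta|^2)^{1/2}\le|s+\zeta|\le s+|\zeta|$. Hence
$$|\psi_1^{(n)}|\le\frac{\sqrt2\,n|\psi_1|}{n+|\psi_1|}\le\frac{\sqrt2\,n|\psi_2|}{n+|\psi_2|}\le\sqrt2\,|\psi_2^{(n)}|.$$
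Since $\operatorname{Re}\psi_2^{(n)}\ge0$, it follows that $|\varepsilon+\psi_1^{(n)}|\le2|\varepsilon+\psi_2^{(n)}|$ for every $\varepsilon>0$.

By (9) and Plancherel's theorem, Proposition 5 applies to $A=\varepsilon+\psi_1^{(n)}(D)$ and $B=\varepsilon+\psi_2^{(n)}(D)$. Test it on $u=1_{(0,1)}(t)v(x)$, let $\varepsilon\to0$, and use (8). We get
$$\sup_n\|\psi_1^{(n)}(D)v\|_p\le N(p)\|\psi_2(D)v\|_p.$$
Now $v_n=n(n+\psi_1(D))^{-1}v\to v$ in $L_p$, and $\psi_1(D)v_n=\psi_1^{(n)}(D)v$. Since $L_p$ is reflexive and the graph of $\psi_1(D)$ is weakly closed, the theorem follows. ∎

## 3. A one-sided good-$\lambda$ lemma

Put
$$M^-g(t)=\sup_{h>0}\frac1h\int_{t-h}^t|g|,\qquad M^+g(t)=\sup_{h>0}\frac1h\int_t^{t+h}|g|,\qquad M_r^\pm g=(M^\pm|g|^r)^{1/r}.$$
We use Sawyer's theorem and the openness of the one-sided classes [Sa, MR] in the following form. If $[w]_{A_q^-}\le K_0$, there are $r>1$ and $C_1$, depending only on $q$ and $K_0$, such that
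$$\|M_r^-\|_{L_q(w)\to L_q(w)}\le C_1,\qquad\|M_r^+\|_{L_{q'}(w^{1-q'})\to L_{q'}(w^{1-q'})}\le C_1. \tag{10}$$

**Lemma 6.** *Let $F,g\in L_q(\mathbb R)$ be bounded and nonnegative. Suppose that, for all $r\in(1,\infty)$ and $t_0<t_1$,*
$$\int_{t_0}^{t_1}\big(g(t)-M^-g(t_0)\big)_+^r\,dt\le N_r^r\int_{t_0}^{t_1}F^r\,dt. \tag{11}$$
*If $[w]_{A_q^-}\le K_0$, then $\|g\|_{L_q(w)}\le N\|F\|_{L_q(w)}$, where $N$ depends only on $q$, $K_0$ and $(N_r)$.*

*Proof.* We have $[\min(w,n)]_{A_q^-}\le2^{q-1}\max(K_0,1)$. By monotone convergence we may therefore assume that $w$ is bounded, so that $\|g\|_{L_q(w)}<\infty$. Fix $r$ as in (10). For $\gamma,\varepsilon>0$, let
$$O=\{M^-g>\gamma\},\qquad E=\{g>2\gamma,\ M_r^-F\le\varepsilon\gamma\}.$$
The set $O$ is open, has finite measure, and contains $E$ up to a null set.

Let $(t_0,t_0+\ell)$ be a component of $O$, so that $M^-g(t_0)\le\gamma$. For $i\ge0$, put $J_i=(t_0+2^{-i-1}\ell,\,t_0+2^{-i}\ell)$. If $t_1\in E\cap J_i$, then (11) and Chebyshev's inequality give $|E\cap(t_0,t_1)|\le(N_r\varepsilon)^r(t_1-t_0)$. Taking the supremum over $t_1$,
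$$|E\cap J_i|\le2(N_r\varepsilon)^r|J_i|.$$

Let $h\ge0$. For $t\in J_{i+1}$ we have $J_i\subset(t,t+2|J_i|)$, so $\int_{J_i}h^r\le2|J_i|\,(M_r^+h(t))^r$. Hölder's inequality now gives
$$\int_{E\cap J_i}h\le4(N_r\varepsilon)^{r-1}\int_{J_{i+1}}M_r^+h .$$
Summing over $i$ and over the components of $O$, we find
$$\int_{\{g>2\gamma\}}h\le\int_{\{M_r^-F>\varepsilon\gamma\}}h+4(N_r\varepsilon)^{r-1}\int_{\{M^-g>\gamma\}}M_r^+h .$$
Integration over $\gamma\in(0,\infty)$ yields
$$\frac12\int gh\le\frac1\varepsilon\int h\,M_r^-F+4(N_r\varepsilon)^{r-1}\int M^-g\;M_r^+h .$$
Take the supremum over $h$ in the unit ball of $L_{q'}(w^{1-q'})$. By (10),
$$\tfrac12\|g\|_{L_q(w)}\le C_1\varepsilon^{-1}\|F\|_{L_q(w)}+4C_1^2(N_r\varepsilon)^{r-1}\|g\|_{L_q(w)}.$$
For small $\varepsilon$, the last term is absorbed into the left side. ∎

## 4. Proof of Theorem 1

By Theorem 2,
$$\|\psi_t(D)v\|_p\le N(p)\Lambda\|\Psi(D)v\|_p. \tag{12}$$
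By (8) and (9), $t\mapsto\psi_t(D)u(t)$ is measurable for $u\in\mathcal H$. So the operator in (3) is bounded, and the second estimate in (4) follows from the first. To prove the first, we may assume $\lambda>0$, since the case $\lambda=0$ follows by taking a limit.

**Step 1: bounded approximations.** Define finite measures on $(0,\infty)$ by
$$m_n=m_n^0+2k_0n^21_{(0,1/n)}\,dh.$$
Here $m_n^0=\min(-k',n)\,dh$ if $k$ is convex, and $m_n^0=1_{h>1/n}\,m$ otherwise. Write $m_n=\kappa\varrho$, with $\kappa\ge0$ and $\varrho$ a probability measure. If $k$ is convex, $\varrho$ can be taken to have a nonincreasing density. Put
$$\mathbb D_nu=\kappa(u-\varrho*u),\qquad A=\lambda+\Psi^{(n)}(D),\qquad B=\lambda+\mathbb D_n+\psi_t^{(n)}(D).$$
By (9), $A$ and $B$ are elementary. They commute, because $A$ is a convolution in $x$ that does not depend on $t$.

The operator $\mathbb D_n$ is accretive on $L_2(\mathbb R)$, and
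$$\operatorname{Re}\psi_t^{(n)}\ge n-\frac{n^2}{|n+\psi_t|}\ge n-\frac{n^2}{n+\Psi}=\Psi^{(n)}.$$
Taking the Fourier transform in $x$, we get for almost every $\xi$
$$\operatorname{Re}\int\widehat{Bu}(t,\xi)\,\overline{\hat u(t,\xi)}\,dt\ge\big(\lambda+\Psi^{(n)}(\xi)\big)\int|\hat u(t,\xi)|^2dt.$$
The Cauchy–Schwarz inequality and Plancherel's theorem give $\|Au\|_{Y_{2,2}}\le\|Bu\|_{Y_{2,2}}$. By Proposition 5, the operator $\mathcal R=AB^{-1}=B^{-1}A$ satisfies
$$\|\mathcal R\|_{Y_{r,p}\to Y_{r,p}}\le N(p,r)\qquad\text{for all }1<r<\infty. \tag{13}$$
By the Neumann series, $\mathcal R$ is also bounded on $L_\infty(\mathbb R;L_p)$, and it is causal: the values of $\mathcal Rf$ before a given time depend only on the values of $f$ before that time.

**Step 2: weights.** Let $k$ be convex, and let $f:\mathbb R\to L_p$ be bounded with compact support. Put $g(t)=\|\mathcal Rf(t)\|_p$ and $F(t)=\|f(t)\|_p$. We verify (11).

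Fix $t_0$, and put
$$z=\mathcal R(f1_{t\le t_0}),\qquad g_1(t)=\|z(t)\|_p,\qquad\gamma=M^-g(t_0).$$
By causality, $g_1=g$ on $(-\infty,t_0)$. For $t>t_0$ we have $Bz=0$, that is,
$$\big(\lambda+\kappa+\psi_t^{(n)}(D)\big)z(t)=\kappa\,(\varrho*z)(t).$$
Since $\psi_t^{(n)}(D)$ is accretive on $L_p$, this gives $g_1\le\vartheta\,\varrho*g_1$ on $(t_0,\infty)$, with $\vartheta=\kappa/(\lambda+\kappa)<1$.

For $t>t_0$, the function $s\mapsto\varrho(t-s)$ is nondecreasing on $(-\infty,t_0)$. It is therefore a superposition of indicators of intervals $(t_0-h,t_0)$, and so
$$\int_{-\infty}^{t_0}\varrho(t-s)g(s)\,ds\le\gamma\int_{-\infty}^{t_0}\varrho(t-s)\,ds.$$
Put $g_2=(g_1-\gamma)_+1_{t>t_0}\in L_q(\mathbb R)$. On $(t_0,\infty)$ we obtain $\varrho*g_1\le\gamma+\varrho*g_2$, and hence $g_2\le\vartheta\,\varrho*g_2$. Taking $L_q$ norms shows that $g_2=0$. Thus
$$g(t)\le M^-g(t_0)+\|\mathcal R(f1_{(t_0,\infty)})(t)\|_p\quad\text{for a.e. }t>t_0.$$
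Causality and (13) now give (11), with $N_r=N(p,r)$. By Lemma 6,
$$\|\mathcal Rf\|_{L_q(w;L_p)}\le N(p,q,K_0)\|f\|_{L_q(w;L_p)}. \tag{14}$$
When $w\equiv1$, (14) holds for every $k$, by (13).

**Step 3: passage to the limit.** Let $u\in C^1([0,T];H_p^\Psi)$ vanish near $t=0$, and extend it by zero. By causality, $Au=\mathcal R(1_{(0,T)}Bu)$ on $(0,T)$. So (14) gives $\|Au\|_X\le N\|Bu\|_X$.

Let $n\to\infty$. By (2), $\mathbb D_nu(t)\to\mathbb Du(t)$ in $L_p$, boundedly on $(0,T)$. By (8) and (12), the spatial terms converge in the same sense. Hence
$$\|(\lambda+\Psi(D))u\|_X\le N\|f\|_X.$$
Since $\lambda\|v\|_p\le\|(\lambda+\Psi(D))v\|_p$, estimate (4) follows for such $u$.

These functions are dense in $\mathcal H$. Indeed, mollify $u\in\mathcal H$ in time, with a standard kernel supported in $(0,\varepsilon)$. This operation commutes with $\mathbb D$ and $\Psi(D)$. It converges almost everywhere and is dominated by a multiple of $M^-$, so it converges in $\mathcal H$. Thus (4) holds on all of $\mathcal H$.

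**Step 4: solvability.** Let $\lambda>0$, and first take $\psi_t=\Psi$. For $f=\eta(t)\theta(x)$, with $\eta\in C_c^\infty((0,\infty))$ and $\theta$ Schwartz, put
$$u(t)=\int_0^\infty e^{-\lambda s}\,\mathbb E[\eta(t-S_s)]\;e^{-s\Psi(D)}\theta\,ds. \tag{15}$$
Then $u\in C^1([0,T];H_p^\Psi)$, and $u$ vanishes near $t=0$. Applying $\mathbb D+\Psi(D)+\lambda$ to the integrand gives minus its $s$-derivative, so $u$ solves (3).

Such $f$ span a dense subspace of $X$, so (4) gives unique solvability for all $f\in X$. The method of continuity along $(1-\tau)\Psi+\tau\psi_t$, $0\le\tau\le1$, which preserves (E), gives the general case.

Finally, let $\mathbb D=\partial_t^\alpha$. Then $u=\frac{t^{\alpha-1}}{\Gamma(\alpha)}*\mathbb Du$, so
$$\|u(t)\|_p\le\frac{T^\alpha}{\Gamma(1+\alpha)}\,M^-\big(\|\mathbb Du\|_p\big)(t).$$
Hence (4) controls $\|u\|_{\mathcal H}$ uniformly for $\lambda\in[0,1]$. The method of continuity in $\lambda$ then covers $\lambda=0$. ∎

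## 5. Proof of Theorem 3

### 5.1. Necessity of (F)

Given $\varepsilon\in(0,1)$, take $p>d/\varepsilon$. Then $v=|x|^{(d-\varepsilon)p}$ belongs to $A_p$. Let $\theta=\theta_0(\cdot/r)$, where $\theta_0$ is smooth and $1_{B_{5/4}}\le\theta_0\le1_{B_{3/2}}$.

If $|y|\ge2r$ and $x\in B_{r/4}(-y)$, then $x\notin\operatorname{supp}\theta$ and $|x|\ge|y|/2$. For such $x$,
$$|\psi_t(D)\theta(x)|=\int\theta(x+z)\,\nu_t(dz)\ge\nu_t(B_r(y)).$$
Also $(-\Delta)^{\sigma/2}\theta_0=O((1+|x|)^{-d-\sigma})$ belongs to $L_p(v)$. So (6) and scaling give
$$\nu_t(B_r(y))\,|y|^{d-\varepsilon}r^{d/p}\le Cr^{-\sigma+d-\varepsilon+d/p},$$
which is (F).

### 5.2. Kernel bounds

From now on assume (F). Let $\mathfrak L$ be the set of Lévy exponents that satisfy (5) and (F) with the given constants. After enlarging the $C_\varepsilon$, we have $|\xi|^\sigma\in\mathfrak L$. The set $\mathfrak L$ is closed under averaging and under the rescalings $\psi\mapsto R^{-\sigma}\psi(R\,\cdot)$.

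Fix $\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ with $\chi=1$ on $\{1/2\le|\xi|\le2\}$. Put $\Omega_0=B_1$ and $\Omega_l=B_{2^l}\setminus B_{2^{l-1}}$ for $l\ge1$.

**Lemma 7.** *For each $\varepsilon\in(0,1)$ there are $C,c_1>0$ with the following property. For all $\psi\in\mathfrak L$, $s\ge0$ and $l\ge0$, the kernel $G_s=\mathcal F^{-1}(\chi e^{-s\psi})$ satisfies*
$$\sup_{\Omega_l}|G_s|\le Ce^{-c_1s}2^{-l(d-\varepsilon)},\qquad\int_{\Omega_l}|G_s|\le Ce^{-c_1s}2^{-l\sigma/4}.$$
*The kernel $\mathcal F^{-1}(\chi\psi)$ satisfies the same bounds without the factor $e^{-c_1s}$.*

*Proof.* Integrating $\operatorname{Re}\psi$ over $B_1$ bounds $Q$ and $\int\min(1,|y|^2)\,\nu(dy)$ uniformly on $\mathfrak L$. The formula for $\psi$ then bounds $b$. By rescaling, $\nu(B_R^c)\le CR^{-\sigma}$. So far only (5) has been used.

Let $\mu=1_{|y|>1}\nu$ and $\kappa=\mu(\mathbb R^d)\le C$. Write
$$\psi=\psi^0+\kappa-\int e^{i\xi\cdot y}\mu(dy).$$
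Then $\operatorname{Re}\psi^0\ge0$, and each derivative of $\psi^0$ is bounded on $B_4$, uniformly on $\mathfrak L$. So $G_s^0=\mathcal F^{-1}(\chi e^{-s\psi^0})$ satisfies
$$|G_s^0(x)|\le C(1+s)^{2d+2}(1+|x|)^{-2d-2}.$$
Moreover,
$$G_s(x)=\int G_s^0(x+y)\,\pi_s(dy),\qquad\pi_s=e^{-s\kappa}\sum_{n\ge0}\frac{s^n}{n!}\mu^{*n}.$$

For $0<\beta\le d$ and a measure $\rho$, write $\rho^{[\beta]}=(1+|y|)^\beta\rho$. The inequality $1+|y_1+\dots+y_n|\le n\max_i(1+|y_i|)$ gives
$$(\mu^{*n})^{[\beta]}\le n^{\beta+1}\mu^{[\beta]}*\mu^{*(n-1)}.$$
Hence $\pi_s^{[\beta]}\le\delta_0+\mu^{[\beta]}*\gamma_s$, where the measure $\gamma_s$ has mass
$$se^{-s\kappa}\sum_{n\ge0}(n+1)^\beta\frac{(s\kappa)^n}{n!}\le C(1+s)^{d+1}.$$
We also have
$$(1+|x|)^\beta|G_s(x)|\le C(1+s)^{2d+2}\int(1+|x+y|)^{-d-2}\,\pi_s^{[\beta]}(dy). \tag{16}$$
We use (16) with two values of $\beta$.

* For $\beta=d-\varepsilon/2$, (F) gives $\sup_z\mu^{[\beta]}(B_1(z))\le C$. So the right side of (16) is at most $C(1+s)^{3d+3}$.
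* For $\beta=\sigma/2$, the measure $\mu^{[\beta]}$ has bounded mass. So the right side of (16) has integral at most $C(1+s)^{3d+3}$.

In addition, (5) gives $|G_s|\le Ce^{-\delta s/16}$. Taking geometric means, with a sufficiently small exponent on this last bound, proves both estimates.

Finally, $\mathcal F^{-1}(\chi\psi)=\mathcal F^{-1}(\chi(\psi^0+\kappa))-\int(\mathcal F^{-1}\chi)(\cdot+y)\,\mu(dy)$. The same two bounds on $\mu^{[\beta]}$ prove the last assertion. ∎

### 5.3. Weighted $L_2$ estimates

Let $W(t,x)$ satisfy the $A_2$ condition over all cylinders $I\times B$, where $I$ is an interval and $B$ is a ball. Then $W$ is uniformly $A_2$ in each of the variables $t$ and $x$. By the reverse Hölder inequality, so is $W^{1+\gamma}$ for some $\gamma\in(0,1)$. Thus the Hardy–Littlewood operators $M_t$ and $M_x$ are bounded on $L_2(W^{1+\gamma})$. All constants below depend on $W$ only through its $A_2$ constant.

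Fix $\varepsilon=\gamma\sigma/8$. Suppose that linear operators $T_l$ satisfy
$$\|T_l\|_{L_2\to L_2}\le C2^{-l\sigma/4},\qquad|T_lg|\le C2^{l\varepsilon}M_tM_xg. \tag{17}$$
Interpolation with change of measure [SW], between $L_2$ and $L_2(W^{1+\gamma})$, gives
$$\|T_l\|_{L_2(W)\to L_2(W)}\le C2^{-l\varepsilon/(1+\gamma)}.$$
So $\sum_lT_l$ is bounded on $L_2(W)$.

Let $\Delta_j$, $j\in\mathbb Z$, be smooth Littlewood–Paley projections in $x$ to $2^{j-1}\le|\xi|\le2^{j+1}$. Let $\mathcal C$ be the span of the products $\eta(t)\theta(x)$ with $\eta\in C_c^\infty((0,\infty))$ and $\hat\theta\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Take $u\in\mathcal C$ and define $f$ by (3). Write $\|\cdot\|_W$ for the norm of $L_2((0,T)\times\mathbb R^d,W)$.

Split the kernel of $2^{-j\sigma}\psi_t(D)\chi(2^{-j}D)$ over the sets $2^{-j}\Omega_l$. By Lemma 7 and rescaling, the pieces satisfy (17). Hence
$$\|\psi_t(D)\Delta_ju\|_W\le C2^{j\sigma}\|\Delta_ju\|_W. \tag{18}$$

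Next, fix $t$ and $\xi\ne0$, and put $E_s=\exp\big(-\lambda s-\int_0^s\psi_{t-S_r}(\xi)\,dr\big)$. By (2), Dynkin's formula and the product rule,
$$E_s\,\hat u(t-S_s,\xi)+\int_0^sE_r\,\hat f(t-S_r,\xi)\,dr$$
is a martingale. Since $|E_s|\le e^{-\delta|\xi|^\sigma s}$, we obtain
$$\hat u(t,\xi)=\mathbb E\int_0^\infty E_s\,\hat f(t-S_s,\xi)\,ds.$$
Therefore $\Delta_ju=R_j\Delta_jf$, where $R_j$ is the causal operator
$$R_jg(t)=\mathbb E\int_0^\infty e^{-\lambda s}\,\big[2^{jd}G_{2^{j\sigma}s}(2^j\cdot)\big]*g(t-S_s)\,ds.$$
Here $G$ is the kernel of Lemma 7 for the random exponent
$$2^{-j\sigma}s^{-1}\int_0^s\psi_{t-S_r}(2^j\cdot)\,dr\in\mathfrak L.$$

Let $R_{j,l}$ be obtained by restricting the spatial kernel to $2^{-j}\Omega_l$, and put $\lambda_j=\lambda+c_12^{j\sigma}$. The bounds in Lemma 7 are deterministic, so
$$\|\lambda_jR_{j,l}\|_{L_2\to L_2}\le C2^{-l\sigma/4},\qquad|\lambda_jR_{j,l}g(t,x)|\le C2^{l\varepsilon}\int M_xg(t-h,x)\,\Pi_j(dh).$$
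Here $\Pi_j=\lambda_j\int_0^\infty e^{-\lambda_js}\,\mathbb P(S_s\in\cdot)\,ds$ is a probability measure. Its Laplace transform is $\lambda_j/(\lambda_j+\phi)$, where $\phi(z)=k_0z+\int(1-e^{-zh})\,m(dh)$.

Since $k$ is completely monotone, $\lambda_j+\phi$ is a complete Bernstein function. Its reciprocal is therefore a Stieltjes function [SSV, Theorem 7.3]. So $\Pi_j$ is a multiple of $\delta_0$ plus a completely monotone, hence nonincreasing, density. The last integral is thus at most $CM_tM_xg(t,x)$ almost everywhere.

Hence the operators $\lambda_jR_{j,l}$ satisfy (17), and
$$(\lambda+2^{j\sigma})\|\Delta_ju\|_W\le C\|\Delta_jf\|_W. \tag{19}$$

The weighted Littlewood–Paley inequality [Ku], applied for each $t$, states that $\|g\|_W^2\simeq\sum_j\|\Delta_jg\|_W^2$. Also $\|\Delta_j(-\Delta)^{\sigma/2}u\|_W\simeq2^{j\sigma}\|\Delta_ju\|_W$, because $\mathcal F^{-1}(\chi|\xi|^{\pm\sigma})$ are Schwartz functions. So (18) and (19) give
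$$\|\psi_t(D)u\|_W\le C\|(-\Delta)^{\sigma/2}u\|_W,\qquad\|(-\Delta)^{\sigma/2}u\|_W+\lambda\|u\|_W\le C\|f\|_W. \tag{20}$$
No constant here depends on $k_0,k,\lambda$ or $T$.

### 5.4. Conclusion

Rubio de Francia's theorem [CMP, Theorem 3.9] says that an inequality valid for one exponent and all its Muckenhoupt weights is valid for every exponent in $(1,\infty)$ and all its Muckenhoupt weights. It applies to the basis of cylinders, whose maximal operator is dominated by $M_tM_x$.

So (20) holds in $L_r(w(t)v(x))$ for all $r\in(1,\infty)$, $w\in A_r(\mathbb R)$ and $v\in A_r(\mathbb R^d)$. Take $r=p$ and extrapolate in $t$ alone, or take $r=q$ and extrapolate in $x$ alone. This gives (20) in both spaces $Z$, for $u\in\mathcal C$. The same argument shows that $M_t$ and $M_x$ are bounded on $Z$.

The class $\mathcal C$ is dense in $Z$ and in $\mathcal H_Z$. Indeed, the operators $P_J=\sum_{|j|\le J}\Delta_j$ and the time mollifiers of Section 4 commute with $\mathbb D$ and $(-\Delta)^{\sigma/2}$. They converge almost everywhere and are dominated by multiples of $M_x$ and $M_t$ respectively, so they converge in $Z$. It therefore suffices to approximate functions $u=P_{J+1}u\in C^\infty([0,T];L_p(v))$ that vanish near $t=0$. Approximate such a $u$ in $C^2([0,T];L_p(v))$ by finite sums of products $\eta(t)\theta(x)$ with $\theta$ Schwartz, and apply $P_{J+1}$. The resulting elements of $\mathcal C$ converge to $u$ in $\mathcal H_Z$.

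The boundedness and the estimate in (b) follow by density, with $\mathbb Du$ estimated from the equation. For $\lambda>0$, $\Psi=|\xi|^\sigma$ and $f\in\mathcal C$, formula (15) gives a solution that is smooth in $t$ with values in the Schwartz space, and so lies in $\mathcal H_Z$. Since $\mathfrak L$ is convex, the argument of Step 4 in Section 4 gives solvability. For $\lambda=0$ it uses the pointwise bound $|u|\le CT^\alpha M_t(\partial_t^\alpha u)$. This proves (b).

It remains to prove (6). Fix $t_0$, and apply the first inequality of (20), in $L_p(v(x)\,dx\,dt)$, to the constant family $\psi_{t_0}$ and to $u=\eta(t)P_J\theta(x)$. As $J\to\infty$, we have $\psi_{t_0}(D)P_J\theta\to\psi_{t_0}(D)\theta$ pointwise, and the $P_J$ are uniformly bounded on $L_p(v)$. Fatou's lemma gives (6), which completes the proof of (a). ∎

## References

[BB] R. Bañuelos, K. Bogdan, Lévy processes and Fourier multipliers, *J. Funct. Anal.* 250 (2007).

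[BBB] R. Bañuelos, A. Bielaszewski, K. Bogdan, Fourier multipliers for non-symmetric Lévy processes, arXiv:1012.4902.

[BG] E. Berkson, T. A. Gillespie, Spectral decompositions and harmonic analysis on UMD spaces, *Studia Math.* 112 (1994).

[Bl] S. Blunck, Maximal regularity of discrete and continuous time evolution equations, *Studia Math.* 146 (2001).

[BP] A. Benedek, R. Panzone, The spaces $L^p$, with mixed norm, *Duke Math. J.* 28 (1961).

[CKP] J.-H. Choi, J. Kang, D. Park, Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem, arXiv:2611.29391.

[CMP] D. Cruz-Uribe, J. M. Martell, C. Pérez, *Weights, Extrapolation and the Theory of Rubio de Francia*, Birkhäuser, 2011.

[Co] M. Cowling, Harmonic analysis on semigroups, *Ann. of Math.* 117 (1983).

[CW] R. Coifman, G. Weiss, *Transference Methods in Analysis*, AMS, 1977.

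[DJK] H. Dong, P. Jung, D. Kim, Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients, arXiv:2611.31039.

[DL] H. Dong, Y. Liu, Sobolev estimates for fractional parabolic equations with space-time non-local operators, arXiv:2108.11840.

[DR1] H. Dong, J. Ryu, $L_p$-estimates for nonlocal equations with general Lévy measures, arXiv:2512.24704.

[DR2] H. Dong, J. Ryu, Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators, arXiv:2608.24285.

[DuR] J. Duoandikoetxea, J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, *Invent. Math.* 84 (1986).

[FG] S. Fackler, J. Glück, A toolkit for constructing dilations on Banach spaces, *Proc. London Math. Soc.* 118 (2019).

[KPR] K.-H. Kim, D. Park, J. Ryu, An $L_q(L_p)$-theory for diffusion equations with space-time nonlocal operators, *J. Differential Equations* 287 (2021).

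[Ku] D. Kurtz, Littlewood–Paley and multiplier theorems on weighted $L^p$ spaces, *Trans. Amer. Math. Soc.* 259 (1980).

[MP] R. Mikulevičius, C. Phonsom, On the Cauchy problem for integro-differential equations in the scale of spaces of generalized smoothness, *Potential Anal.* 50 (2019).

[MR] F. J. Martín-Reyes, New proofs of weighted inequalities for the one-sided Hardy–Littlewood maximal functions, *Proc. Amer. Math. Soc.* 117 (1993).

[R] J. Ryu, Sobolev regularity for nondivergence form nonlocal equations with irregular kernels, arXiv:2611.20875.

[Sa] E. Sawyer, Weighted inequalities for the one-sided Hardy–Littlewood maximal functions, *Trans. Amer. Math. Soc.* 297 (1986).

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.

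[SW] E. M. Stein, G. Weiss, Interpolation of operators with change of measures, *Trans. Amer. Math. Soc.* 87 (1958).
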